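\documentclass[aps,prl,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{A Band of Stable Nonhomogeneous States in an Inertial Car-Following Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The inertial car-following model of Tomer, Safonov and Havlin is studied
analytically. Simulations have indicated that it has many stable periodic
states at the same density. We prove this for an open set of parameters, near
the point where the upper critical density meets the maximal density. There
the number of stable limit cycles grows at least linearly with the number of
cars. Their wave numbers fill a band whose upper edge is found explicitly and
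lies between $0.377$ and $1/\sqrt3$ of the neutral wave number. Waves beyond
this edge are unstable on long rings. The fluxes of the stable states are
dense in a two-dimensional region of the density-flux plane.
\end{abstract}

\maketitle

Measurements of congested traffic show that the flux is not a function of the
density: the data cover a two-dimensional region of the density-flux plane
\cite{Kerner}. Tomer, Safonov and Havlin \cite{TSH} proposed a deterministic
explanation. In simulations of their inertial car-following model, different
initial conditions led to stop-and-go waves with different wavelengths and
fluxes. This observation raises three questions:
\begin{itemize}
\item[(i)] Are these waves attractors, or only long transients?
\item[(ii)] How many are stable on a long road, and with which wavelengths?
\item[(iii)] Do their fluxes fill a two-dimensional region?
\end{itemize}
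Safonov {\it et al.} \cite{STSH} traced the waves to Hopf bifurcations, found
them analytically near the bifurcation points and followed them numerically.
The dependence of the flux on the wavelength was simulated in \cite{TSMH}.
For optimal velocity models \cite{Bando} there are a bifurcation analysis
\cite{GSW} and a rigorous construction of large stop-and-go waves \cite{IM}.
Numerical continuation gave only unstable multi-jam waves in one model of this
type \cite{OKW}, and both stable and unstable ones in another \cite{Carter}.
Bands of stable wavelengths are familiar in pattern formation \cite{Eckhaus}.
The closest example is the Korteweg--de Vries/Kuramoto--Sivashinsky equation,
for which stability was established with computer assistance \cite{KdVKS}.
We know of no earlier proof that a car-following model has a number of stable
limit cycles proportional to the number of cars.

In this Letter we answer (i)--(iii) for the model of \cite{TSH} in dense,
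weakly unstable traffic. The mechanism is that quadratic braking damps a small
disturbance riding on a wave $3/2$ times as strongly as it damps the wave
itself. A saturated wave can therefore suppress modes that are linearly more
unstable than it is. We use a Lyapunov--Schmidt reduction of the Bloch problem
(see e.g.\ \cite{Mielke}), with estimates that do not depend on the number of
cars. The braking term is not twice differentiable, so the usual normal form
does not apply; Hopf bifurcations of this kind are treated in \cite{SR}.

The model is
\begin{equation}\label{model}
\dot x_n=v_n,\qquad
\dot v_n=A\Big(1-\frac{v_nT+D}{\Delta x_n}\Big)
-\frac{Z^2(-\Delta v_n)}{2(\Delta x_n-D)}-kZ(v_n-v_{per}),
\end{equation}
$n=1,\dots,N$. Here $\Delta x_n=x_{n+1}-x_n$, $\Delta v_n=v_{n+1}-v_n$,
$Z(x)=\max(x,0)$, and the road is a ring: $x_{N+1}=x_1+N/\rho$. For densities
between $\rho'=1/(D+Tv_{per})$ and $1/D$ the homogeneous flow has velocity
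$v^0=\gamma/(\rho T)$. If $\rho<\rho''=2/(AT^2)$, it is unstable to the wave
numbers $0<\alpha<\alpha_c$. The parameters $\gamma$ and $\alpha_c$ are
\begin{equation}
\gamma=1-D\rho,\qquad 1+\cos\alpha_c=AT^2\rho .
\end{equation}
We take both positive and small, with arbitrary ratio. Thus $\rho$ is near
$1/D$ and $A$ is near $2D/T^2$, which is $2.5\,m/s^2$ for the constants of
\cite{TSH}.

To describe the band, put $r=\alpha/\alpha_c$ and
\begin{equation}
U(r)=r^2\left[\frac{32r^2(1+3r^2)}{(1-r^2)^2}+80-9\pi^2\right].
\end{equation}
This function is negative for $0<r<r_0=0.377\ldots$ and increases from $0$ to
$\infty$ on $[r_0,1)$. Define $r_1\in(r_0,1)$ and $r_*$ by
\begin{equation}\label{edge}
U(r_1)=(6\pi\gamma/\alpha_c)^2,\qquad r_*=\min\{r_1,1/\sqrt3\}.
\end{equation}
In particular $r_*=1/\sqrt3$ when $\gamma\ge\alpha_c/5$.

{\it Theorem.} Fix $T,D,v_{per}$ and $0<\delta<1/10$. There are
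$\eps_0,C_0>0$ with the following property. Let $\alpha_c+\gamma\le\eps_0$,
let $N$ be arbitrary, and let $\kappa$ be an integer such that
$\alpha=2\pi\kappa/N$ satisfies $\delta\le r\le1-\delta$. Put
$\eps=\alpha+\gamma$.
\begin{itemize}
\item[(a)] System (\ref{model}) has a travelling wave, $2\pi$-periodic in
$\theta=\alpha n+\omega t/T$ in the variables $\Delta x_n,v_n$, with
$\omega=\sin\alpha+O(\alpha^3\eps)$. Its velocities and its mean flux $q$ are
\begin{equation}\label{flux}
\begin{gathered}
\frac{v_n}{v^0}=1-\frac{3\pi(\alpha_c^2-\alpha^2)}{8\alpha}\sin\theta
+O(\alpha\eps),\\
q=\frac\gamma T(1-V),\qquad
V=\Big(\frac{3\pi}{32}\Big)^2(\alpha_c^2-\alpha^2)^2\,[1+O(\eps)].
\end{gathered}
\end{equation}
Here $V$ is a continuous function of $\alpha$ that does not otherwise depend
on $N$.
\item[(b)] If $r\le r_*-\delta$, the wave is an orbitally asymptotically
stable limit cycle in the variables $\Delta x_n,v_n$ (at fixed ring length).
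All its nontrivial Floquet multipliers lie inside the unit circle.
\item[(c)] If $r\ge r_*+\delta$ and $\kappa\ge C_0/\alpha_c$, the wave is
unstable.
\end{itemize}

Since $\eps_0$ does not depend on $N$, one fixed set of parameters gives at
least
\begin{equation}
(r_*-2\delta)\frac{\alpha_c}{2\pi}\,N-1
\end{equation}
coexisting stable limit cycles with different wavelengths. Next take
$\delta=1/30$, so that (b) covers $1/30\le r\le1/3$. By (\ref{flux}), for
small $\eps_0$ the stable fluxes become dense, as $N\to\infty$, in the interval
\begin{equation}\label{region}
0.8\le\Big(\frac{32}{3\pi}\Big)^2\,\frac{1-qT/\gamma}{\alpha_c^4}\le0.99 .
\end{equation}
For fixed $A$ near $2D/T^2$ this holds on an interval of densities, so
(\ref{region}) is a two-dimensional region of the $(\rho,q)$ plane.

\medskip
We begin the proof by rescaling. All constants $c,C>0$, including those in
$O(\cdot)$, are independent of $N$, $\alpha$ and $\gamma$. Put
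$x_n=(n-1)/\rho+v^0t+(\gamma/\rho)\xi_n$ and $\eta_n=\xi_{n+1}-\xi_n$, and from
now on measure time in units of $T$. Near the waves constructed below
$v_n<v_{per}$, so (\ref{model}) is exactly
\begin{equation}\label{xi}
\dot\xi_n-\eta_n+\tau(1+\gamma\eta_n)\ddot\xi_n
+\frac\tau2h(\eta_n)Z^2(-\dot\eta_n)=0,\qquad
h(\eta)=\frac{1+\gamma\eta}{1+\eta},
\end{equation}
with $\tau=1/(AT^2\rho)$. Define $p$, $\nu$, $\Omega$ and $E$ by
\begin{gather}
\tau=\frac1{1+\cos\alpha}+\alpha^2p,\qquad
\omega=\alpha\nu=\sin\alpha+\alpha^3\Omega,\\
32E=\alpha^2\big[(9\pi^2-80)p^2-4p-2\big]+36\pi^2\gamma^2p^2.\label{E}
\end{gather}
Then $p=(r^{-2}-1)/8+O(\alpha^2)$ stays in a compact subset of $(0,\infty)$,
and $32E=p^2[36\pi^2\gamma^2-\alpha_c^2U(r)]+O(\alpha^4)$. By (\ref{edge}) and
compactness,
\begin{equation}\label{cases}
\text{in case (b): } p\ge\tfrac14+c\ \text{ and }\ E\ge c\eps^2;\qquad
\text{in case (c): } p\le\tfrac14-c\ \text{ or }\ E\le-c\eps^2 .
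\end{equation}

We look for a wave $\xi_n=\Phi(\theta)-Vt$, $\theta=\alpha n+\omega t$, and
for disturbances $\zeta_n=e^{\alpha^3\mu t}\psi(\theta)$ of it. Let
\[
\cD=\nu\partial_\theta+\alpha^2\mu,\qquad
\nabla\psi=\frac{\psi(\theta+\alpha)-\psi(\theta)}\alpha,\qquad
\Lambda=\alpha^{-2}(\cD+\alpha\tau\cD^2-\nabla).
\]
The wave equation is, with $\mu=0$,
\begin{equation}\label{wave}
\Lambda\Phi+\cN(\Phi)=\alpha^{-3}V,\qquad
\cN(\Phi)=\tau\nu^2\Big[\gamma\Phi''\nabla\Phi
+\frac\alpha2h(\alpha\nabla\Phi)Z^2(-\nabla\Phi')\Big].
\end{equation}
The linearized equation is $L(\mu)\psi=0$, where
\begin{equation}\label{L}
\begin{gathered}
L=\Lambda+Q,\qquad Q=f_1\cD^2+f_2\nabla+f_3\cD\nabla,\qquad
f_1=\gamma\tau\nabla\Phi,\\
f_2=\tau\nu^2\Big[\gamma\Phi''+\frac{\alpha^2}2h'(\alpha\nabla\Phi)
Z^2(-\nabla\Phi')\Big],\qquad
f_3=-\alpha\tau\nu\,h(\alpha\nabla\Phi)Z(-\nabla\Phi').
\end{gathered}
\end{equation}

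\medskip
Both problems require estimates of $\Lambda$. On $e^{il\theta}$ it acts as
multiplication by
\[
\Lambda_l=\alpha^{-3}(\tau z^2+z+1-e^{i\alpha l}),\qquad z=\alpha^3\mu+i\omega l .
\]
We compare it with the purely dispersive symbol
$\lambda_l=\mu+i(l^3-l)/6+i\Omega l$. Suppose that
\begin{equation}\label{R}
R\ge1,\qquad\alpha R^2\le C\eps,\qquad|\mu|\le CR^3,
\end{equation}
and allow complex $\Omega$ and $l$ with $|\Omega|\le1/4$, $|\im l|\le1$. Put
$m_l=R+|l|$. Taylor expansion gives, for $|l|\le CR$,
\begin{equation}\label{Taylor}
\Lambda_l=(1+i\alpha l)\lambda_l
-\alpha\big[(p+\tfrac18)l^2-\tfrac18l^4\big]+O(\alpha\eps R^4).
\end{equation}
We claim that for every $l$ with $|\lambda_l|\ge cR^2$,
\begin{equation}\label{res}
\frac{m_l^2}{|\Lambda_l|}+\frac{m_l^2}{|\lambda_l|}\le C,\qquad
m_l^2\Big|\frac1{\Lambda_l}-\frac1{\lambda_l}\Big|\le C\alpha R^2 .
\end{equation}
Fix a large $C_1$. For $|l|\le C_1R$ the claim follows from (\ref{Taylor}),
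because $\Lambda_l-\lambda_l=O(\alpha R^4)=O(\eps R^2)$. For $|l|>C_1R$ write
\[
\Lambda_l=\alpha^{-3}F(\alpha l)+\mu+il(\Omega-\tfrac16)+O(\alpha R^2|l|^2),
\qquad F(\beta)=1+i\beta-\tfrac12\beta^2-e^{i\beta}.
\]
On the real axis $\im F=\beta-\sin\beta$ vanishes only at $0$. Together with
the behavior of $F$ at $0$ and at infinity, this gives
$|F|\ge c|\beta|^3/(1+|\beta|)$ and $|F-i\beta^3/6|\le C|\beta|^4/(1+|\beta|)$
in a thin strip around that axis. Hence
\[
|\lambda_l|\ge c|l|^3,\qquad
|\Lambda_l|\ge\frac{c|l|^3}{1+\alpha|l|},\qquad
|\Lambda_l-\lambda_l|\le\frac{C\alpha|l|^4}{1+\alpha|l|}+C\alpha R^2|l|^2,
\]
which proves (\ref{res}).

\medskip
We now construct the waves. Write $\langle\cdot\rangle$ for the mean over
$\theta$, and $\cos_+\theta=Z(\cos\theta)$. Then
$\cos_+^2\theta=\sum_{j\ge0}g_j\cos j\theta$, where the nonzero coefficients
are
\begin{equation}\label{g}
g_0=g_2=\frac14,\qquad g_j=\frac{4\sin(j\pi/2)}{\pi j(4-j^2)}\quad(j\text{ odd}).
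\end{equation}
Set $\Phi=a\cos\theta+\chi$, where $|a-3\pi p|\le p$ and $\chi$ belongs to the
Sobolev space $H^3$ and contains only harmonics $|j|\ge2$. Let $\cR$ and
$\hat\cR$ multiply these harmonics by $1/\Lambda_j$ and $1/\lambda_j$, and
annihilate the others. By (\ref{res}) with $R=1$ and $\mu=0$, they are bounded
from $H^1$ to $H^3$ and differ by $O(\alpha)$. By Cauchy's estimate the same
holds for their $\Omega$-derivatives when $|\Omega|\le1/8$. Since
$\im\Lambda_1=\Omega$ and $\re\Lambda_1=-\alpha[p+\Omega+O(\alpha^2)]$,
Eq.~(\ref{wave}) is equivalent to
\begin{equation}\label{LS}
\chi=-\cR\cN,\quad \Omega=\frac2a\langle\cN\sin\theta\rangle,\quad
p+\Omega+O(\alpha^2)=\frac2{\alpha a}\langle\cN\cos\theta\rangle,\quad
V=\alpha^3\langle\cN\rangle .
\end{equation}
The map $u\mapsto Z^2(u)$ is Lipschitz on bounded sets of $H^1$. So on bounded
sets $\cN:H^3\to H^1$ has size and Lipschitz constant $O(\eps)$. The first two
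equations are therefore solved by contraction, and $\chi,\Omega=O(\eps)$. This
bound and the next three also hold for Lipschitz constants with respect to $a$.

Let $\Phi_e$ and $\chi_o$ be the even and odd parts of $\Phi$. We have
$\cN=\gamma\tau\nu^2\Phi'\Phi''+O(\alpha)$, and $\hat\cR$ exchanges even and
odd functions. The odd part of the first equation is thus
\[
\chi_o=-\gamma\tau\nu^2\hat\cR(\Phi_e'\chi_o')'+O(\alpha),
\qquad\text{whence}\qquad\chi_o=O(\alpha).
\]
Consequently the even part of $\cN$ is
$\frac14\alpha a^2\cos_+^2\theta+O(\alpha\eps)$, and its remainder has
Lipschitz constant $O(\alpha\eps)$ in $a$. The third equation in (\ref{LS})
becomes a contraction for $a$, and we obtain
\begin{equation}\label{a}
a=3\pi p+O(\eps),\qquad V=\alpha^4\big[a^2/16+O(\eps)\big].
\end{equation}
The contractions are uniform and depend continuously on $\alpha>0$, so their
fixed points are continuous in $\alpha$. This proves (a). For later use, note
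that $\cN=\frac14a^2(\gamma\sin2\theta+\alpha\cos_+^2\theta)+O(\eps^2)$, which
gives
\begin{equation}\label{chi}
\chi=\frac{\gamma a^2}4\cos2\theta
-\frac{3\alpha a^2}2\sum_{j\ge2}\frac{g_j\sin j\theta}{j^3-j}+O(\eps^2).
\end{equation}

\medskip
In order to study stability, we first check that $L$ captures every Floquet
multiplier. Two commuting operators act on the $2N$-dimensional space of
solutions of the linearized system:
\[
(\mathsf T\zeta)_n(t)=\zeta_n(t+2\pi/\omega),\qquad
(\mathsf S\zeta)_n(t)=\zeta_{n+1}(t-\alpha/\omega),\qquad
\mathsf S^N\mathsf T^\kappa=1 .
\]
Each multiplier, that is, each eigenvalue of $\mathsf T$, has a joint
eigenvector. Write its eigenvalues under $\mathsf S$ and $\mathsf T$ as
$e^{-\alpha^4\mu/\omega}$ and $e^{2\pi(\alpha^3\mu/\omega+is)}$. Then
$s\in\kappa^{-1}\mathbb Z$ and $\zeta_n=e^{\alpha^3\mu t}\psi(\theta)$, where
$L(\mu)\psi=0$ and $\psi$ has wave numbers $l\in s+\mathbb Z$. Conversely,
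every such $\psi\ne0$ gives a multiplier, which lies outside the unit circle
exactly when $\re\mu>0$. The solution $\zeta$ is unchanged if all $l$ are
shifted by $2\pi/\alpha$ and $\mu$ by $-2\pi i\omega/\alpha^4$.

Next we locate the solutions with $\re\mu\ge0$. All $f_j$ are $O(\eps)$
uniformly in $\theta$. Comparing the $L^2$ norms of $\Lambda\psi$ and $Q\psi$
shows that some wave number $l=K$ of $\psi$ satisfies
\begin{equation}\label{loc}
|\tau z^2+z-w|\le C\eps\alpha(\alpha+|z|+|w|)^2,\qquad w=e^{i\alpha K}-1 .
\end{equation}
By the shift just mentioned we may assume $|\alpha K|\le\pi$. Put $R=1+|K|$.
For $\re z\ge0$,
\[
|\tau z^2+z|\ge\max(|z|,\tau|z|^2),\qquad
|1+z+\tau z^2|^2\ge1-(2\tau-1)|z|^2+\tau^2|z|^4 .
\]
The first inequality and (\ref{loc}) show that $z$ is bounded, and then that
$\alpha+|z|$, $\alpha+|w|$ and $\alpha R$ are comparable. Since $|1+w|=1$ and
$2\tau-1=O(\alpha^2)$, the second gives $|z|^4\le C\eps\alpha(\alpha R)^2$.
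Hence $\alpha R^2\le C\eps$. Also $\Lambda_K(\mu)=O(\eps R^2)$ by (\ref{loc}),
$\Lambda_K(0)=O(R^3)$ by (\ref{Taylor}), and
\[
|\Lambda_K(\mu)-\Lambda_K(0)|=|\mu|\,|1+\tau(z+i\omega K)|\ge|\mu| .
\]
Thus (\ref{R}) holds, and (\ref{Taylor}) gives $\lambda_K=O(\eps R^2)$.

For an integer $j\ne0$,
\[
\lambda_{K+j}-\lambda_K=\frac{ij}6\Big[3\Big(K+\frac j2\Big)^2
+\frac{j^2}4-1+6\Omega\Big].
\]
At $\Omega=0$ the bracket can vanish only for $K=0,\pm1$. Fix a small $s_0$,
to be chosen below independently of $\eps$. There are two cases.
\begin{itemize}
\item[(I)] The distance from $K$ to $\{0,\pm1\}$ is at least $s_0$. On a disc
$|\lambda_K|\le cR^2$ in the $\mu$ plane, all other $l$ satisfy
$|\lambda_l|\ge cR^2$. Let $\Pi$ project on the mode $K$.
\item[(II)] Otherwise we may take $|s|<s_0$, and $|\mu|\le1/8$. Let $\Pi$
project on the three modes $s,s\pm1$, and reset $R=1$. All other $l$ satisfy
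$|\lambda_l|\ge c$, even for complex $|s|\le1/10$ and $|\mu|\le1/4$.
\end{itemize}
Let $\cR=\Lambda^{-1}(1-\Pi)$ and $\hat\cR=\lambda^{-1}(1-\Pi)$, and put
$\hat Q\psi=\frac\gamma2(\Phi_e'\psi')'$. Measure $\psi$ in the norm
$(\sum m_l^4|\psi_l|^2)^{1/2}$ and $Q\psi$ in $L^2$. Then $Q=O(\eps)$ and
$Q-\hat Q=O(\alpha)$. On the modes $|l|\le CR$, Eq.~(\ref{L}) and
$\chi_o=O(\alpha)$ give more precisely
$Q-\hat Q=-\frac12\alpha a\cos_+\theta\,\partial_\theta^2+O(\alpha\eps)$.
By (\ref{res}) we have $Q\cR=O(\eps)$, so the modes outside $\Pi$ can be
eliminated. The equation $L\psi=0$ becomes $G\,\Pi\psi=0$, with
\[
G=\Pi\big[\Lambda+(1+Q\cR)^{-1}Q\big]\Pi .
\]
Define $\hat G$ in the same way from $\lambda$, $\hat Q$ and $\hat\cR$. Using
(\ref{Taylor}), (\ref{a}) and
$Q\cR-\hat Q\hat\cR=O(\alpha+\eps\alpha R^2)$, we find
\begin{equation}\label{G}
\begin{gathered}
G=\hat G+i\alpha l\lambda_l-\alpha B+O(\alpha\eps R^4),\\
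B=\Pi\Big[(p+\tfrac18)l^2-\tfrac18l^4
+\tfrac{3\pi p}2\cos_+\theta\,\partial_\theta^2\Big]\Pi .
\end{gathered}
\end{equation}
For real $s$ the Fourier matrix of $\hat Q$ is imaginary, so that entry by
entry
\begin{equation}\label{rev}
\overline{\hat G(\mu)}=-\hat G(-\bar\mu).
\end{equation}
This symmetry lets us find growth rates of order $\alpha$ even when
$\gamma\gg\alpha$.

In case (I), $G=\lambda_K+O(\eps R^2)$ is a scalar. By Rouch\'e's theorem it
has one zero in the disc, and $\lambda_K=O(\eps R^2)$ there. From (\ref{rev})
and $\partial_\mu\hat G=1+O(\eps^2)$ we get
$\re\hat G=[1+O(\eps^2)]\re\mu$. As $\langle\cos_+\theta\rangle=1/\pi$, the
real part of (\ref{G}) yields
\begin{equation}\label{growth}
\re\mu=\frac\alpha8K^2(1-4p-K^2)+O(\alpha\eps R^4).
\end{equation}
If $p\ge1/4$ and $\eps$ is small for the given $s_0$, this is negative, so
case (I) contains no solution with $\re\mu\ge0$. If $p\le1/4-c$, it is
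positive on a fixed interval of $K$. For large $\kappa$ that interval meets
$\kappa^{-1}\mathbb Z$, and the wave is unstable.

\medskip
Case (II) describes slow modulations of the wave. We first reduce it to an
ordinary eigenvalue problem. Write $G=\mu-M^0+\sum_{n\ge0}X_n\mu^n$, where
$\mu-M^0={\rm diag}(\lambda_l)$. Then $\|M^0\|\le1/16$ and
$\|X_n\|\le C\eps4^n$. The equation $M=M^0-\sum X_nM^n$ is a contraction on
$\|M\|\le1/8$. Its solution $M(s)$ is analytic in $s$, and for $|\mu|\le1/8$
\begin{equation}\label{fact}
G=Y(\mu)(\mu-M),\qquad
Y=1+\sum_{n\ge1}X_n(\mu^{n-1}+\mu^{n-2}M+\dots+M^{n-1})=1+O(\eps).
\end{equation}
So the required values of $\mu$ are the eigenvalues of $M$. Applied to
$\hat G$, the same construction gives $\hat M=M^0+O(\eps)$, which by
(\ref{rev}) and uniqueness is imaginary for real $s$. Subtract the two
fixed-point equations. The term $i\alpha l\lambda_l$ of (\ref{G}) contributes
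only $i\alpha l(M-M^0)=O(\alpha\eps)$, so
\begin{equation}\label{M}
M=\hat M+\alpha B+O(\alpha\eps).
\end{equation}

We pass to amplitude, phase and mean displacement, defined by
$\Pi\psi=e^{is\theta}(u_1\cos\theta-u_2\sin\theta+u_3)$, with basis vectors
$\mathbf e_1,\mathbf e_2,\mathbf e_3$. For real $s$, three facts hold in these
coordinates. First, the entries $12,21,23,32$ of $\hat M$ are real and the
others are imaginary. Second, $M(-s)=\overline{M(s)}$, because $L$ has real
coefficients; so real parts are even in $s$ and imaginary parts are odd.
Third, the last two columns of $M(0)$ vanish, because $L(0)\Phi'=L(0)1=0$.

The matrix $B$ is computed from the Fourier coefficients $1/\pi$, $1/4$,
$1/(3\pi)$ of $\cos_+\theta$ at the harmonics $0$, $\pm1$, $\pm2$. Let $o$
denote any real quantity that is $O(\eps+s^2)$. The three facts,
Eq.~(\ref{M}) and Cauchy's estimates in $s$ give
\begin{equation}\label{table}
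\begin{aligned}
M_{11}&=-\alpha(p+o)-is(\tfrac13+o),&
M_{12}&=s^2(\tfrac12+o)-i\alpha s(2p+\tfrac14+o),\\
M_{22}&=-\alpha s^2(\tfrac58+o)-is(\tfrac13+o),\quad&
M_{21}&=-W-s^2(\tfrac12+o)+i\alpha s(\tfrac14+o),\\
M_{33}&=-\alpha s^2(\tfrac{4p-1}8+o)+is(\tfrac16+o),\quad&
M_{13}&=-\alpha s^2(\tfrac a4+o)+is[P+O(\eps s^2)],\\
M_{31}&=-\alpha(\tfrac a8+o)+iO(\eps s),&
M_{23}&=O(\eps s^2)+i\alpha s\,o,\\
M_{32}&=O(\eps s^2)+iO(\alpha s).
\end{aligned}
\end{equation}
Here $iP=M_{13}'(0)$ and $W=-M_{21}(0)$. In formulas of this form all $O$
terms are real, and their constants do not depend on $s_0$.

The two numbers $P$ and $W$ are needed more accurately. To find $P$, put
$\mu=M_{33}'(0)s$, apply (\ref{fact}) to $\mathbf e_3$, and differentiate the
first two rows at $s=0$. Since $Qe^{is\theta}=[isf_2+O(s^2)]e^{is\theta}$,
\begin{equation}\label{P}
P=-2\langle f_2\cos\theta\rangle+O(\eps\|f_2\|_\infty)
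=a\Big(\frac\gamma2+\alpha^2p\Big)[1+O(\eps)].
\end{equation}

The number $W$ measures how the frequency depends on the amplitude. Take
$s=\mu=0$ and write $\{f\}=-2\langle f\sin\theta\rangle$. By (\ref{Taylor})
and the definition of $G$ we have $Y=1+i\alpha l+O(\eps^2)$, while
$M=O(\eps)$. So (\ref{fact}) gives
\begin{equation}\label{W1}
W=\{G\mathbf e_1\}-\alpha^2p+O(\eps^3).
\end{equation}
Split $\cN=\cN_2+\cN_3$, where $\cN_2$ is obtained by setting $h=1$. It is
positively homogeneous of degree two, and $\cN_3=O(\alpha^2)$. As $Q$ is the
derivative of $\cN$ at $\Phi$, we have $Q\Phi=2\cN_2+3\cN_3+O(\alpha^3)$.
With (\ref{wave}) this gives
\[
L(\Phi+\chi)={\rm const}+\Pi\cN+\cN_3+Q\chi+O(\alpha^3).
\]
The component of the right side outside $\Pi$ is $O(\eps^2)$, so its
projection equals $aG\mathbf e_1+O(\eps^3)$. Let $\Phi_0=a\cos\theta$. Because
$Z$ is Lipschitz, $\cN(\Phi)=\cN(\Phi_0)+Q\chi+O(\eps^3)$ in $L^2$. Therefore
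\begin{equation}\label{W2}
a\{G\mathbf e_1\}=\{\cN_2(\Phi_0)\}+2\{\cN_3(\Phi_0)\}+2\{Q\chi\}+O(\eps^3).
\end{equation}
Up to errors $O(\eps^3)$, the three terms are
\begin{align*}
\{\cN_2(\Phi_0)\}&=\tfrac14\alpha a^2\{\cos_+^2(\theta+\tfrac\alpha2)\}
=\tfrac12\alpha^2ap,\\
\{\cN_3(\Phi_0)\}&=\tfrac14\alpha^2a^3\{\sin\theta\cos_+^2\theta\}
=-\tfrac1{32}\alpha^2a^3,\\
\{Q\chi\}&=\tfrac12\{\gamma(\Phi_0'\chi')'-\alpha a\cos_+\theta\,\chi''\}
=\tfrac18\gamma^2a^3+\tfrac38\alpha^2a^3\sum_{j\ge2}\frac{j^2g_j^2}{j^2-1}.
\end{align*}
The last line uses (\ref{chi}) and
$2\sin\theta\cos_+\theta=\sum jg_j\sin j\theta$. Over odd $j\ge3$ the sums of
$(j^2-1)^{-1}$, $(j^2-4)^{-1}$ and $(j^2-4)^{-2}$ are $\frac14$, $\frac13$ and
$\frac{\pi^2}{64}-\frac19$. By (\ref{g}) and partial fractions,
\[
\sum_{j\ge2}\frac{j^2g_j^2}{j^2-1}
=\frac1{12}+\frac{16}{\pi^2}\Big(\frac{\pi^2}{192}-\frac5{108}\Big)
=\frac16-\frac{20}{27\pi^2}.
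\]
Substitution into (\ref{W1}) and (\ref{W2}) gives
\[
W=\alpha^2\Big[\Big(\frac{9\pi^2}{16}-5\Big)p^2-\frac p2\Big]
+\frac{9\pi^2}4\gamma^2p^2+O(\eps^3).
\]
Comparison with (\ref{E}) shows that
\begin{equation}\label{EW}
\frac W2+\alpha^2\Big[\frac{5p}8-\frac14\Big(2p+\frac14\Big)\Big]=E+O(\eps^3).
\end{equation}

\medskip
We can now count the unstable eigenvalues of $M(s)$ for real $0<|s|\le s_0$.
Multiply $M_{31}$ and $M_{32}$ by a parameter $\sigma\in[0,1]$, so that the
matrix is block triangular at $\sigma=0$. Consider the disc
$|\mu-M_{33}|\le|s|/8$, and put $d=\alpha+|s|$. In this disc $|\mu-M_{11}|$ is
comparable to $d$, and $|\mu-M_{22}|$ to $|s|$. By (\ref{table}),
\[
|M_{12}|+|M_{23}|+|M_{32}|\le C|s|d,\qquad |M_{21}|=o,\qquad
|M_{13}|\le C\eps|s|,\qquad|M_{31}|\le Cd .
\]
On the boundary circle, the diagonal product in $\det(\mu-M)$ thus has modulus
at least $cs^2d$, while the other five terms have modulus $s^2d\,o$. Hence for
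every $\sigma$ one eigenvalue lies inside the circle and two lie outside. We
show that none of them crosses the imaginary axis as $\sigma$ varies.

For the two outer eigenvalues, consider first any $2\times2$ matrix that has
the form of the upper block of (\ref{table}), with $W$ possibly changed by
$\alpha^2o$. Shift $\mu$ by $i\im M_{22}$. By (\ref{EW}) the characteristic
polynomial is $\mu^2+c_1\mu+c_0$, with
\[
c_1=\alpha(p+o)+is\,o,\qquad
c_0=s^2\big[E+\tfrac14s^2+(\eps^2+s^2)o\big]
+iO\big(\alpha s(\eps^2+s^2)\big).
\]
A further shift by $-i\im c_0/\re c_1=iO(s(\eps^2+s^2))$ makes the constant
term real and equal to
\begin{equation}\label{Theta}
\Theta=s^2\big[E+\tfrac14s^2+(\eps^2+s^2)o\big].
\end{equation}
The shifted roots have product $\Theta$, and their sum has negative real part.
If $\Theta>0$, both lie in the open left half-plane. If $\Theta<0$, one lies
in each open half-plane.

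Now suppose that $\mu$ is an imaginary outer eigenvalue for some $\sigma$.
Then $(\mu-M_{33})^{-1}=O(\alpha)+iO(1/s)$, so
\[
\frac{M_{13}}{\mu-M_{33}}=O(\eps)+iO(\alpha s),\qquad
\frac{M_{23}}{\mu-M_{33}}=\alpha\,o+iO(\eps s).
\]
Eliminating $u_3$ adds $\sigma M_{j3}M_{3j'}/(\mu-M_{33})$ to the entry $jj'$
of the upper block. The result is again a matrix of the form just considered,
which has no imaginary eigenvalue unless $\Theta=0$. So whenever
(\ref{Theta}) fixes the sign of $\Theta$, the count at $\sigma=1$ is the same
as at $\sigma=0$. If $E\ge c\eps^2$, both outer eigenvalues are stable for
small $s_0$ and $\eps$. If $E\le-c\eps^2$, take $s=1/\kappa\le\alpha_c/C_0$
with $C_0$ large. Then $\Theta<0$, and one eigenvalue is unstable. Together
with (\ref{cases}) and (\ref{growth}), this proves (c).

For the inner eigenvalue, assume $p\ge1/4+c$ and suppose that it is imaginary
for some $\sigma$. Then $(\mu-M_{22})^{-1}=O(\alpha)+iO(1/s)$, so
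\[
\frac{M_{12}}{\mu-M_{22}}=O(\alpha)+iO(s),\qquad
\frac{M_{32}}{\mu-M_{22}}=O(\alpha)+iO(\eps s).
\]
Eliminating $u_2$ preserves the form of the entries $11,13,31,33$ in
(\ref{table}). Marking the new entries by a tilde, we have
\begin{equation}\label{inner}
\mu-\tilde M_{33}=\sigma\frac{\tilde M_{13}\tilde M_{31}}{\mu-\tilde M_{11}} .
\end{equation}
Here $\mu-\tilde M_{11}=\alpha(p+o)+isy$ with $\frac38+o\le y\le\frac58+o$,
and by (\ref{P}) $\im\tilde M_{13}=s[P(1+o)+O(\eps s^2)]$. Multiplying out,
\[
\re\Big[\tilde M_{13}\tilde M_{31}\overline{(\mu-\tilde M_{11})}\Big]
=\alpha s^2\Big[\alpha^2\Big(\frac{pa^2}{32}+o\Big)
-P\Big(\frac{ay}8+o\Big)+O(\eps s^2)\Big].
\]
By (\ref{P}), $Pay/8\ge\alpha^2pa^2(\frac3{64}+o)$, so the first two terms
have a negative sum. The right side of (\ref{inner}) therefore has real part
at most $C\alpha\eps s^2$. The left side has real part
$\alpha s^2(\frac{4p-1}8+o)$, a contradiction for small $s_0$ and $\eps$. At
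$\sigma=0$ the inner eigenvalue is $M_{33}$, which is stable, so it is also
stable at $\sigma=1$. We now fix $s_0$ as these arguments require, and then
$\eps_0$.

\medskip
It remains to consider $s=0$. The matrix $M(0)$ has rank one and trace
$-\alpha[p+O(\eps)]$, so it is diagonalizable, with one negative eigenvalue
and a double zero. Thus in case (b) the only joint eigenvectors with
$\re\mu\ge0$ are the combinations of $1$ and $\Phi'$, and both $\mathsf S$ and
$\mathsf T$ fix them.

We must still exclude a Jordan block for the multiplier $1$. On its
generalized eigenspace both operators are unipotent, so
$\log\mathsf S=-(\kappa/N)\log\mathsf T$. Suppose that
$(\mathsf T-1)\zeta=\zeta^0\ne0$ and $\mathsf T\zeta^0=\zeta^0$. Then
$\zeta^0$ and $\zeta-\omega t\zeta^0/(2\pi)$ are fixed by both operators.
Hence $\zeta=\alpha^3t\,\psi^0(\theta)+\psi^1(\theta)$ with periodic
$\psi^0\ne0$ and $\psi^1$, and the linearized equation gives
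$L(\mu)(\psi^0+\mu\psi^1)=O(\mu^2)$. This is impossible, because by
(\ref{fact}) $L(\mu)^{-1}$ has only a simple pole at $\mu=0$.

The multiplier $1$ is therefore exactly double. Passing to the variables
$\Delta x_n,v_n$ removes the rigid translation $\zeta_n=1$. What remains is a
simple multiplier $1$, with all other multipliers inside the unit circle. The
vector field is $C^1$ near the wave, and for such a field these conditions
imply orbital asymptotic stability \cite{CL}. This proves (b).

\medskip
Note that the restriction to slow traffic can be traded for stronger braking.
Multiply the braking term in (\ref{model}) by a factor $b\ge1$, and use
$b\xi_n$ as the unknown. We obtain (\ref{xi}) with $\gamma$ replaced by
$\tilde\gamma=\gamma/b$ and with $h=(1+\tilde\gamma\eta)/(1+\eta/b)$. The
proof uses only $h(0)=1$, bounds on the derivatives of $h$, and the value
$h'(0)$. This value enters only the terms of order $\alpha^2$ in $P$ and $W$.
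If $\alpha_c\ll\tilde\gamma$, the terms in $\tilde\gamma$ dominate, and the
inequalities $P\ge a\alpha^2p$ and $E\ge c\eps^2$ hold automatically. Hence,
for large $b$, any $A$ with $\rho'<\rho''<1/D$, and all $\rho$ slightly below
$\rho''$, the theorem holds with $r_*=1/\sqrt3$. The amplitude and $V$ in
(\ref{flux}) are then divided by $b$.

Our analysis is confined to the vicinity of the threshold $\rho''$. We have
not estimated $\eps_0$ or the basins of attraction, and we make no claim about
the longest waves, $r<\delta$. The strongly nonlinear states simulated in
\cite{TSH} at $A=3\,m/s^2$ and $\rho=0.06\,veh/m$ are not covered.

In summary, on an open set of parameters the inertial car-following model has
a number of stable limit cycles that grows at least in proportion to the
number of cars. The short-wave edge of the stable band is given by
(\ref{edge}), and the fluxes of the stable states are dense in the
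two-dimensional region (\ref{region}).

\begin{thebibliography}{99}
\bibitem{Kerner} B.~S. Kerner, Phys. Rev. Lett. {\bf 81}, 3797 (1998).
\bibitem{TSH} E. Tomer, L. Safonov and S. Havlin, Phys. Rev. Lett. {\bf 84},
382 (2000); cond-mat/0001224.
\bibitem{STSH} L.~A. Safonov, E. Tomer, V.~V. Strygin and S. Havlin, Physica A
{\bf 285}, 147 (2000).
\bibitem{TSMH} E. Tomer, L. Safonov, N. Madar and S. Havlin, cond-mat/0105493.
\bibitem{Bando} M. Bando, K. Hasebe, A. Nakayama, A. Shibata and Y. Sugiyama,
Phys. Rev. E {\bf 51}, 1035 (1995).
\bibitem{GSW} I. Gasser, G. Sirito and B. Werner, Physica D {\bf 197}, 222
(2004).
\bibitem{IM} K. Ikeda and T. Miyaji, arXiv:2605.15629.
\bibitem{OKW} G. Orosz, B. Krauskopf and R.~E. Wilson, Physica D {\bf 211},
277 (2005).
\bibitem{Carter} P. Carter, P.~L. Christiansen, Yu.~B. Gaididei, C. Gorria,
B. Sandstede, M.~P. S{\o}rensen and J. Starke, SIAM J. Appl. Math. {\bf 74},
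1895 (2014).
\bibitem{Eckhaus} W. Eckhaus, {\it Studies in Non-Linear Stability Theory}
(Springer, 1965).
\bibitem{KdVKS} D.~E. Bar and A.~A. Nepomnyashchy, Physica D {\bf 86}, 586
(1995); M.~A. Johnson, P. Noble, L.~M. Rodrigues and K. Zumbrun,
arXiv:1202.6402; B. Barker, arXiv:1401.5371.
\bibitem{Mielke} A. Mielke, Commun. Math. Phys. {\bf 189}, 829 (1997).
\bibitem{SR} M. Steinherr Zazo and J.~D.~M. Rademacher, arXiv:2006.07085.
\bibitem{CL} E.~A. Coddington and N. Levinson, {\it Theory of Ordinary
Differential Equations} (McGraw-Hill, 1955), Ch.~13.
\end{thebibliography}

\end{document}
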